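\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}
\title{Two-dimensional wrapping percolation in subpolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deterministic algorithm is given for the wrapping probabilities of site percolation on the $L\times L$ square torus, with $L$ a power of two. For any fixed $\gamma>1/2$ it reaches accuracy $\varepsilon$ in time $\exp[O(\log^\gamma(L/\varepsilon))]$, uniformly in the occupation probability. It therefore encloses the percolation threshold in an interval of length $2^{-d}$ in time $\exp[O(d^\gamma)]$. The error bounds are proved, and involve neither sampling nor extrapolation.
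\end{abstract}

\maketitle

\section{introduction}
Let the sites of the square lattice be occupied independently with probability $p$. Occupied sites joined by nearest-neighbor bonds form clusters. An infinite cluster exists above a threshold $p_c$, for which no closed form is known. On the $L\times L$ torus, every closed occupied path has a winding vector in $\Z^2$, and we write $H$ for the group that these vectors generate. In the notation of Newman and Ziff~\cite{NZ}, $R_L^{(e)}$ is the probability that $H\neq0$, and $R_L^{(h)}$ is the probability that some vector of $H$ has a nonzero first coordinate. These, like $R_L^{(b)}$ and $R_L^{(1)}$, are read off from the law of $H$.

Wrapping is usually tested with the displacement vectors of Machta {\em et al.}~\cite{machta}. Yang~\cite{yang} proposed instead to find a spanning cluster first and then to amalgamate the clusters at the boundary. Both tests are applied to random samples. One sample takes time about $L^2$, or a smaller power of $L$ if only cluster hulls are followed~\cite{ziff}, and accuracy $\varepsilon$ takes of order $\varepsilon^{-2}$ samples. Sampling leads to rigorous confidence intervals for $p_c$~\cite{RW}, at a cost exponential in the number of digits.

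The known deterministic methods take time exponential in $L$. Exact probabilities have been found up to $L=24$ for spanning~\cite{mertens} and $L=12$ for wrapping~\cite{AET}. Transfer matrices on cylinders give the most precise estimates, $p_c\approx0.59274605079$~\cite{jacobsen,comment}, by an extrapolation whose error is not rigorously controlled. The number $p_c$ is known to be computable~\cite{haggstrom}. However, exact finite-size calculations combined with Kesten's power estimates~\cite{kesten} give only a time bound that is doubly exponential in the number of digits.

We prove the following. Time is counted in bit operations, and $C$ depends only on $\gamma$.

\begin{theorem}\label{t1}
Fix $\gamma>1/2$. There is a deterministic algorithm which, given a power of two $L$, $p\in[0,1]$ and $\varepsilon\in(0,1/2)$, computes the law of $H$ within total variation distance $\varepsilon$ in time
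\begin{equation}
 \exp\left[C\log^\gamma(L/\varepsilon)\right].
\end{equation}
It reads $O(\log(L/\varepsilon))$ binary digits of $p$.
\end{theorem}

\begin{theorem}\label{t2}
Fix $\gamma>1/2$. An interval of length $2^{-d}$ containing $p_c$ can be computed deterministically in time $\exp(Cd^\gamma)$.
\end{theorem}

For $\gamma<1$ the first bound is smaller than every power of $L$ and of $1/\varepsilon$, even at $p=p_c$. To our knowledge, no earlier method was known to give $d$ digits of $p_c$ in time $2^{o(d)}$, even with randomness.

As in Ref.~\cite{yang}, we decide wrapping by amalgamating spanning clusters, but we do so at every scale. At each scale we also replace the distribution of a block by one on a few configurations that has almost the same effect on distant connections. Several ingredients have precedents. Patches were glued by Pruessner and Moloney~\cite{PM}, and repeated windows were tabulated by Gosper~\cite{gosper}. Local truncation underlies numerical tensor renormalization~\cite{LN,EV}, and repeated Carath\'eodory reduction is used in cubature~\cite{LL}. That few crossings carry the information through a strip is an idea of Schramm and Smirnov~\cite{SS}. Our rank estimate is in the spirit of nuclearity bounds in field theory~\cite{BW}, and our determinant argument follows the analysis of greedy bases~\cite{DPW}. What is new is a truncation scheme for percolation whose error and size are both controlled at all scales.

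Section~\ref{alg} defines the algorithm. Section~\ref{res} proves the two theorems, and Sec.~\ref{con} discusses their scope.

\section{the algorithm}\label{alg}
Distances are measured in the maximum norm. Rectangles are closed and have integer corners. For a square $Q$ of side $\rho$, let $3Q$ be the concentric square of side $3\rho$. A cluster of a rectangle means a cluster of the configuration restricted to it.

For $Q\subset R$, a {\em piece} of $Q$ in the rectangle $R$ is a cluster of $R\cap3Q$ that meets both $Q$ and $\partial(3Q)$. The number of pieces is $w(Q,R)$. The annulus between $Q$ and $\partial(3Q)$ is a union of four $\rho\times3\rho$ rectangles. We let $N(Q)$ be the total number of clusters of these rectangles that join their two long sides.

The {\em pattern} of a rectangle $W$ is the partition of the occupied sites of $\partial W$ according to the clusters of $W$. Two configurations are {\em $W$-equivalent} if they agree outside the interior of $W$ and have the same pattern in $W$. Rerouting paths inside $W$ shows that they have the same $H$, and the same pattern in every rectangle containing $W$.

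We may assume $\gamma<1$. Fix a power of four $b\ge4^{20}$ with $1/2+1/\log_2b\le\gamma$. Choose $n=O(\log(L/\varepsilon))$, larger than a constant $n_0$, such that
\begin{equation}
 \delta=2^{-n}\le\min\{L^{-20},\ \varepsilon/(2L^2)\}.
\end{equation}
Truncate $p$ to $n$ binary digits, and put
\begin{equation}
 K=\lceil C_1\sqrt n\,\rceil,\qquad r_j=b^j,\qquad\rho_j=r_j/4^7,
\end{equation}
where $C_1$ is a large constant. All constants may depend on $\gamma$, but not on $p$, $L$, $n$ or $j$. Let $J$ be the largest integer with $r_J\le L/64$. (If $L<64b$, we enumerate all configurations.) Every square $Q$ below has side a power of two, at most $r_J$.

\medskip\noindent{\em Cells.}
A cell of level $j$ is a vertex, closed edge or closed face of the grid $r_j\Z^2$ on the torus. The sites are the vertices of level 0. A cell $\tau$ is {\em below} a cell $\sigma$ of the same level, and $\sigma$ is {\em above} $\tau$, if $\tau\subsetneq\sigma$. A set of cells is {\em closed} if it contains all cells below its members.

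Each cell of level $j-1$ has a parent of level $j$. If it is contained in the $r_j/8$-neighborhood of a vertex, that vertex is its parent. Otherwise, if it is contained in the $r_j/32$-neighborhood of an edge, that edge is its parent. Otherwise its parent is the face containing it. The children of $\sigma$ lie in a rectangle $B_\sigma$. With $r=r_j$, and up to lattice symmetries, this is
\begin{equation*}
 [-\tfrac r8,\tfrac r8]^2,\quad[\tfrac r8,\tfrac{7r}8]\times[-\tfrac r{32},\tfrac r{32}],\quad\text{or}\quad[\tfrac r{32},\tfrac{31r}{32}]^2
\end{equation*}
for a vertex, edge or face respectively. Let $B_\sigma(\Delta)$ be $B_\sigma$ enlarged by $\Delta$ on every side, and put $W_\sigma=B_\sigma(r_j/64)$. The definitions give the following facts.
\begin{description}
\item[(G1)] If $\tau\subset\tau'$, their parents satisfy the same inclusion. Hence the children of a closed set form a closed set.
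\item[(G2)] All descendants of $\sigma$ lie within $r_j/6$ of $\sigma$.
\item[(G3)] A cell of level $j-1$ contained in $B_\sigma(r_j/32)$ has its parent equal to, above, or below $\sigma$.
\item[(G4)] The boxes $W_\sigma$ of cells of the same level and dimension are disjoint.
\end{description}

Let $W$ be a rectangle of the level-$l$ grid. Its level-$l$ {\em frame} consists of the level-$l$ cells contained in the $r_{l+1}/1024$-neighborhood of $\partial W$. The frame is closed, and it separates the other cells into inner and outer ones. All sites within $8\rho_{l+1}$ of $\partial W$ descend from it.

\medskip\noindent{\em Rules.}
A site is in the state occupied or empty, and the other cells of level 0 have a single state. A state of a cell of higher level is a list of states of its children. A {\em rule} $\mu_\sigma(\cdot|\xi)$ is a distribution for the state of $\sigma$, given the states $\xi$ of the cells below it. Rules are invariant under translations of the grid.

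Drawing the vertices, then the edges, then the faces of level $j$ by their rules, with independent randomness, defines a law $P_j$ on configurations. We start with $P_0$ equal to site percolation. Under $P_j$, disjoint closed sets are independent, and given the states of a closed set the other cells still follow their rules. States of a closed set are {\em $j$-admissible} if they have positive probability under $P_j$.

Suppose that level $j-1$ has been constructed. For $\sigma$ of level $j$, let $\lambda_\sigma(\cdot|\xi)$ be the law obtained by drawing its children with the rules of level $j-1$, given $\xi$. This makes sense by (G1). Using $\lambda_\sigma$ at every cell reproduces $P_{j-1}$. We shall choose $\mu_\sigma$ supported on a small part of the support of $\lambda_\sigma$. In particular, $j$-admissible configurations are $(j-1)$-admissible.

The {\em record} of a rectangle is the pair $(y,\pi)$, where $y$ lists the states of its frame and $\pi$ is its pattern. For a state $x$ of $\sigma$, let $\Phi(x,\cdot)$ be the law of the level-$(j-1)$ record of $W_\sigma$ under $P_{j-1}$, given $\xi$ and $x$. Let $T$ be the number of records that occur. A {\em test square} of level $j$ is a square of the grid $\rho_j\Z^2$ that touches an edge of level $j$.

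Step $j$ treats vertices, then edges, then faces. For each type of cell and each admissible $\xi$, it does the following.
\begin{description}
\item[(1)] Reject some states $x$. For a vertex, reject $x$ if $P_{j-1}(N(Q)>K\,|\,x)>\delta^2$ for some test square $Q$ within distance $r_j/2$. For an edge, reject $x$ if $(\xi,x)$ gives $N(Q)>K$ for some test square touching that edge. For a face, reject nothing. Let $\lambda'$ be $\lambda_\sigma$ conditioned on acceptance.
\item[(2)] Keep a list of records, initially empty. Find a distribution $\mu$ on the support of $\lambda'$ such that $\mu\Phi$ and $\lambda'\Phi$ agree at all listed records, and such that $\mu$ has at most one more atom than the list has entries. This is Carath\'eodory's theorem, carried out in exact rational arithmetic.
\item[(3)] If $\mu\Phi$ and $\lambda'\Phi$ differ by more than $\delta/(2T)$ at some record, add it to the list and repeat (2). Otherwise round the weights of $\mu$ to multiples of $\delta^2$, keeping their sum and adding no atom. The result is $\mu_\sigma(\cdot|\xi)$.
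\end{description}
In (1), the sites of $3Q$ for a test square touching an edge all descend from that edge or its ends, so $(\xi,x)$ does determine $N(Q)$.

\medskip\noindent{\em Amalgamation.}
A state is stored as a list of pointers to states of the previous level. Its sites are never written out, and connections are found as follows.

Let $\rho$ be a power of four and $R$ a rectangle of the grid $\rho\Z^2$. Form a graph whose nodes are the pieces in $R$ of the grid squares $Q\subset R$. Link a piece of $Q$ to a piece of $Q'$ if they share a site of $Q\cap Q'$. Flag each piece of $Q$ with the sides of $Q$ that it meets.

Linked pieces lie in the same cluster. If a cluster of $R$ has diameter greater than $3\rho$, then each of its sites lies in a piece of every grid square of $R$ containing that site. Following paths in the cluster shows that these pieces form exactly one component of the graph.

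A piece of a square $Q^+$ of side $4\rho$ has diameter at least $4\rho$. It is therefore a component of the graph of $R\cap3Q^+$ that meets $Q^+$ and $\partial(3Q^+)$, and this is visible from the nodes and flags. Its own flags are inherited from its nodes. Pieces of $Q_1^+$ and $Q_2^+$ are linked exactly when they contain linked nodes whose squares lie in $Q_1^+$ and $Q_2^+$ respectively. Thus nodes, flags and links at scale $4\rho$ are computed from those at scale $\rho$ in a window of bounded size.

Starting from $\rho=1$, we tabulate these data for all admissible windows and all positions of $R$ relative to the window. A window at scale $\rho$, with $r_l\le\rho<r_{l+1}$, is named by the states of the $O(1)$ level-$l$ cells from which its sites descend and of the cells below them. Pieces are numbered in the table entry of their own square, so overlapping windows use consistent numbers.

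The tables at scale $\rho_j/4$ give $N(Q)$ for test squares. The tables at scale $\rho_j$ give the pattern $\pi$ of $W_\sigma$, encoded as the partition into components of the nodes flagged on $\partial W_\sigma$. Given $y$, this code and $\pi$ determine each other, because every cluster of diameter at most $3\rho_j$ that meets $\partial W_\sigma$ is visible in $y$.

After step $J$ the torus has $O(1)$ cells. We enumerate their admissible states and form the graph at scale $r_J$ on the whole torus. Each link is labeled by the displacement between its squares, as in Ref.~\cite{machta}. Pieces lie in contractible squares, and every site of a winding path lies in a piece. Hence the cycles of this graph generate $H$. The output is the law of $H$ under $P_J$.

\section{the results}\label{res}
Both theorems rest on the following statement, which we prove by induction on $j$.

\begin{proposition}\label{prop}
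There is $s=\exp(Cn^\gamma)$ such that, for $1\le j\le J$, step $j$ takes time at most $s^{O(1)}$ and the following hold.
\begin{description}
\item[(i)] Each $\mu_\sigma(\cdot|\xi)$ has at most $s$ atoms.
\item[(ii)] For every admissible $\xi$, the laws $\mu_\sigma\Phi$ and $\lambda_\sigma\Phi$ are within total variation distance $\delta$.
\item[(iii)] In every $j$-admissible configuration, $N(Q)\le K$ for all test squares of level $j$.
\end{description}
\end{proposition}

We begin with two facts about ordinary percolation. Draw the usual disjoint interface curves through the midpoints of the bonds with one occupied and one empty end, cutting off the two occupied sites in a checkerboard plaquette. Empty sites are then connected through nearest and next-nearest neighbors, and all empty paths below are meant in this sense.

In a rectangle, each interface curve borders exactly one occupied cluster. Two distinct clusters are separated by a curve that borders the first. The boundary states and the pattern determine how the curves pair their endpoints: a curve leaving the end of an occupied boundary run arrives at the next run of the same cluster.

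Let $I(Q)$ be the largest number of disjoint interface arcs from $Q$ to $\partial(3Q)$. If $Q$ has side $\rho\ge4$, put $\bar I(Q)=1+\sum I(Q')$, where the sum runs over the 144 squares of side $\rho/4$ that tile $3Q$.

\begin{lemma}\label{planar}
(a) $w(Q,R)\le\bar I(Q)$ and $\frac12I(Q)\le N(Q)\le4\bar I(Q)$.

(b) Suppose that squares $Q_a\subset W$ cover $\partial W$ and that the configuration in each $3Q_a$ is given. Then $W$ has at most $w^w$ possible patterns, where $w=\sum_aw(Q_a,W)$.
\end{lemma}

\pf Take a rectangle inside $3Q$ with both sides at least $\rho$. A curve of diameter less than $\rho$ cuts off a part of diameter less than $\rho$. So if the rectangle has two or more clusters of diameter at least $\rho$, each borders its own curve of diameter at least $\rho$. Such a curve contains an arc counted by some $I(Q')$. There are therefore at most $\bar I(Q)$ of these clusters, which gives both upper bounds.

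An arc from $Q$ to $\partial(3Q)$ crosses one of the four rectangles between its long sides, and it borders a crossing cluster there. A cluster borders at most two crossing curves, so $I\le2N$.

For (b), an occupied boundary site in $Q_a$ lies either in a piece of $Q_a$ or in a cluster of $W$ that is entirely known. The pattern is thus determined by a partition of the $w$ pieces. \done

The next bound is of the type proved by Aizenman~\cite{aizenman}. We include the argument to obtain uniformity in $p$.

\begin{lemma}\label{gauss}
Consider a square annulus whose width is at least $1/100$ of its outer side. Under $P_0$ it is crossed by $t$ disjoint interface arcs with probability at most $Ce^{-ct^2}$, for all $p$.
\end{lemma}

\pf By the Russo--Seymour--Welsh theorem~\cite{russo,kesten}, at $p_c$ the probability of an occupied path from $Q$ to $\partial(3Q)$ is at most $1-c$, and so is that of an empty path. By monotonicity, at every $p$ this holds for one of the two colors. The crossing interfaces cut the annulus into sectors of alternating colors, so the event requires at least $t/2$ disjoint crossings of that color.

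Divide the annulus into $g=\lfloor t/A\rfloor$ disjoint concentric annuli of comparable widths, with $A$ a large constant. This is possible because the event is empty unless $t$ is at most a constant times the width. Each crossing of a thin annulus joins $Q$ to $\partial(3Q)$ for one of $O(g)$ squares along its midline, with $3Q$ inside the thin annulus. The number of disjoint such paths for one square has a geometric tail, by the BK inequality~\cite{BK}.

The squares split into boundedly many independent families. By H\"older's inequality and an exponential moment bound, a thin annulus has $t/2$ disjoint crossings with probability at most $e^{Cg-ct}$. This is at most $e^{-ct/2}$ for large $A$. The $g$ annuli are independent, and the claim follows. \done

The next two lemmas assume Proposition~\ref{prop} up to level $j$.

\begin{lemma}\label{swap}
Let $\sigma$ have level $j$. Fix $(j-1)$-admissible states for all level-$j$ cells other than $\sigma$ and those above it, with $\xi$ being $j$-admissible. Draw $\sigma$ by either $\lambda_\sigma$ or $\mu_\sigma$, and draw the cells above it by $\lambda$. The two resulting configurations can be coupled to be $W_\sigma$-equivalent with probability at least $1-\delta$.
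\end{lemma}

\pf By (G3), the frame of $W_\sigma$ and its inner cells depend on the fixed states only through $\xi$. By (ii), the two records can be made equal with probability $1-\delta$. The outer cells are drawn from the frame and the fixed states alone, so we use the same choices for them in both configurations. \done

To pass from $P_{l-1}$ to $P_l$, replace $\lambda$ by $\mu$ one cell at a time, in three rounds: vertices, edges, faces. Lemma~\ref{swap} applies to each replacement. Levels $1$ to $j$ have fewer than $L^2$ cells in all. Hence $P_0$ and $P_j$ can be coupled so that
\begin{equation}\label{couple}
 \Pr(\text{all replacements are equivalences})\ge1-L^2\delta.
\end{equation}

\begin{lemma}\label{arms}
(a) If $Q$ has side $\rho\ge200r_j$, then
\begin{equation}
 P_j(I(Q)\ge t)\le C(e^{-ct^2}+\delta^4).
\end{equation}

(b) If $Q$ has side $\rho\le r_{j+1}$, then $I(Q)$ and $w(Q,R)$ are at most $CK$ in every $j$-admissible configuration.
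\end{lemma}

\pf (a) Consider one round of level $l$ on the event in Eq.~(\ref{couple}). Its boxes are disjoint by (G4), and each keeps its pairing of interface endpoints. Given a long arc, delete any initial and final portions inside boxes, and exchange its passages through the boxes. This gives an arc of the other configuration whose ends have moved by at most $r_l$. Disjoint arcs stay disjoint. Over all rounds the ends move by at most $4r_j$.

Between $Q$ and $\partial(3Q)$ take five concentric annuli with widths and gaps about $\rho/10$. Apply Lemma~\ref{gauss} to each annulus narrowed by $4r_j$ on both sides. Under $P_j$, each annulus is then crossed by $t$ disjoint arcs with probability at most $Ce^{-ct^2}+L^2\delta$. By (G2) the five annuli are determined by disjoint closed sets of cells, so they are independent. Finally, $(L^2\delta)^5\le\delta^4$.

(b) The case $\rho<8b$ is trivial. Otherwise choose $l$ with $8r_l\le\rho<8r_{l+1}$, so that $1\le l\le j$. Every arc counted by $I(Q)$ meets a grid line of level $l$. It therefore contains an arc counted by $I(Q')$ for one of $O(1)$ test squares $Q'$ of level $l$. Now use (iii) and Lemma~\ref{planar}(a). \done

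The main estimate says that $\Phi$ has small approximate rank, however many states the previous level has. Write $\|A\|$ for the largest $\ell^1$ norm of a row of a matrix $A$.

\begin{lemma}\label{rank}
Assume Proposition~\ref{prop} below level $j$. For every $\sigma$ of level $j$ and every admissible $\xi$, there is a matrix $\Phi'$ with
\begin{equation}
 \operatorname{rank}\Phi'\le D=\exp(Cn^\gamma),\quad\|\Phi-\Phi'\|\le Cn^2\delta^2 .
\end{equation}
The constants do not depend on $s$.
\end{lemma}

\pf If $\sigma$ is a face, then $\xi$ fixes the frame of $W_\sigma$. By Lemmas~\ref{planar}(b) and~\ref{arms}(b), $\Phi$ has at most $(CK)^{CK}$ nonzero columns, and we take $\Phi'=\Phi$.

Let $\sigma$ be a vertex or an edge. Conditioning on the record of the middle rectangle $B_\sigma(r_j/128)$ gives $\Phi=G_1G_2$. Here $G_1$ leads from $x$ to the middle record, and $G_2$ leads from the middle record to that of $W_\sigma$. We shall show that
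\begin{equation}\label{zone}
 G_a=A_a+E_a,\qquad\|E_a\|\le Cn\delta,
\end{equation}
with $\operatorname{rank}A_a\le\exp(Cn^\gamma)$, for $a=1,2$. This suffices, since $\Phi-E_1E_2=A_1G_2+E_1A_2$.

A row of $G_a$ describes the following experiment on level-$(j-1)$ cells. Fix $\xi$ and the inner data. For $a=1$ the inner data are $x$. For $a=2$ they are any admissible states of the middle frame and its inner cells that give the prescribed record. Next draw the frame of the target rectangle, whose law does not depend on the row, and fix it too. The fixed cells form a closed set. Draw the remaining cells inside the target frame, and output the target record.

\smallskip\noindent{\em Refinement.}
Let $k$ be the least integer with $b^k\ge\sqrt n$, and put $i=j-k-2$. Assume for now that $i\ge0$. For $l=j-1,\dots,i+1$ in turn, do the following inside the target frame. Draw the unfixed vertices of level $l$ by their rules, fix them, and call them {\em holes}. Then replace $\mu$ by $\lambda$, first at the unfixed faces and then at the unfixed edges. The children of fixed cells are fixed at the next level.

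The fixed set stays closed, so no cell above an unfixed cell is fixed. Lemma~\ref{swap} therefore applies to each replacement, whatever the fixed states are. All the boxes involved lie inside the target rectangle. There are $O(b^{2k})=O(n)$ replacements, so each row changes by at most $Cn\delta$ in $\ell^1$.

In the refined experiment the holes are independent, and all remaining cells are drawn by the rules of level $i$. The resulting configuration is $i$-admissible.

\smallskip\noindent{\em Rectangles that avoid the holes.}
Consider the integers $\Delta<r_{j-1}$ with the following digits in base $b$. The digits in positions below $i$ are zero, the digit in position $i$ is $b/2$, and the $k$ digits in positions $i+1,\dots,j-2$ lie in $[3b/8,5b/8)$. Their number is
\begin{equation}
 m=(b/4)^k\ge n^{1/2-1/\log_2b}\ge n^{1-\gamma}.
\end{equation}
They give nested rectangles $B_\sigma((2a-1)r_j/256+\Delta)$, which we call $W_1\subset\dots\subset W_m$.

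For $i<l<j$, each side of $W_t$ is at distance at least $3r_l/8$ from the parallel grid lines of level $l$. By (G2), every hole lies wholly inside or wholly outside the level-$i$ frame of $W_t$. These frames are disjoint, and they lie between the inner data and the target frame. The only fixed cells that they contain descend from cells below $\sigma$.

Let $Z_t=(y_t,\pi_t)$ be the level-$i$ record of $W_t$. The frame state $y_{t+1}$ is independent of $Z_1,\dots,Z_t$, and its law does not depend on the row. The cells between two consecutive frames are drawn from those frames, $\xi$, and the holes between them. Together with $Z_t$ and $y_{t+1}$, they determine $\pi_{t+1}$. So $Z_1,\dots,Z_m$, followed by the target record, is a Markov chain whose transitions do not depend on the row.

Let $\nu_t$ give mass $\Pr(y_t=y)$ to each possible value $(y,\pi)$ of $Z_t$. The law of $Z_1$ has density at most 1 with respect to $\nu_1$. Likewise, each transition to $Z_{t+1}$ has density at most 1 with respect to $\nu_{t+1}$.

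\smallskip\noindent{\em Total mass.}
We claim that each $\nu_t$ has total mass at most
\begin{equation}\label{mass}
 \Lambda=\exp(C\sqrt n\log^2n).
\end{equation}
By Lemma~\ref{planar}(b), the mass is at most $\mathbb E[w^w]$ for any cover of $\partial W_t$ by squares $Q\subset W_t$ whose triples $3Q$ are known from $\xi$ and $y_t$.

Call a square along $\partial W_t$ {\em free} if it has side $\rho_{i+1}$ and no fixed cell lies within $4\rho_{i+1}$ of it. We construct a cover by $O(\sqrt n)$ free squares and $O(\log n)$ other squares, each with $w(Q,W_t)\le CK$. If $\sigma$ is a vertex, free squares suffice, and Lemma~\ref{arms}(b) gives the bound.

If $\sigma$ is an edge, $\partial W_t$ runs through its two end vertices. Use coordinates $(z_1,z_2)$ in which $\sigma$ goes from $v=(0,0)$ to $(r_j,0)$. Consider the left half of the top side, at height $h$. The other three half-sides are symmetric. Define
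\begin{equation}
 u_{j-1}=r_j/8,\qquad u_{l-1}=u_l+r_l/32\quad(i<l<j).
\end{equation}
For $i<l<j$, the level-$l$ cells meeting this half-side are faces and vertical edges. Those descending from $v$ are exactly those contained in $\{z_1\le u_l\}$. For $l=j-1$ this is the definition of the parent. A cell of level $l-1$ within $r_l/8$ of the half-side has a face or vertical edge of the same row as its parent. It therefore descends from $v$ exactly when it lies in $\{z_1\le u_l+r_l/32\}$. This proves the statement by downward induction, and also identifies the level-$i$ descendants of $v$ near the half-side.

In particular, the sites within $r_l/16$ of the half-side with $z_1\le u_l+r_l/64$ descend from $v$. For $i<l<j-1$, cover the segment $u_{l+1}\le z_1\le u_l$ by $O(1)$ squares of side $r_l/256$. Cover the part $z_1\le u_{j-1}$ and the left side of $W_t$ by $O(1)$ squares of side $r_{j-1}/256$. The triples of all these squares are fixed by the state of $v$. That state extends to a $(j-1)$-admissible configuration, so Lemma~\ref{arms}(b) applies to them.

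Cover the part $z_1\ge u_{i+1}$ by squares of side $\rho_{i+1}$. All but $O(1)$ of them are free, and Lemma~\ref{arms}(b) at level $i$ applies to all of them. Since $k=O(\log n)$, this is the required cover.

Now $w\le Cn$, so $w^w\le n^{2w}$. The squares that are not free contribute a factor at most $n^{CK\log n}$. Near the free squares the configuration has the law $P_i$. For a free square and any fixed $\theta$, Lemmas~\ref{planar}(a) and~\ref{arms} give
\begin{equation}
 \mathbb E\,n^{\theta w(Q,W_t)}\le C\!\!\sum_{0\le q\le CK}\!\!n^{\theta q}(e^{-cq^2}+\delta^4)\le e^{C\log^2n}.
\end{equation}
The free squares split into boundedly many independent families. H\"older's inequality then proves Eq.~(\ref{mass}).

\smallskip\noindent{\em Rank.}
Acting on densities, the transition from $Z_t$ to $Z_{t+1}$ is an operator $L^2(\nu_t)\to L^2(\nu_{t+1})$ with kernel in $[0,1]$. Its Hilbert--Schmidt norm is at most $\Lambda$. It is thus the sum of an operator of rank at most $q$ and a remainder of norm at most $\Lambda/\sqrt q$. The product of the $m-1$ transitions differs from the product of their remainders by an operator of rank at most $mq$.

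The initial density has $L^2$ norm at most $\sqrt\Lambda$, and the final $L^1$ norm is at most $\sqrt\Lambda$ times the $L^2$ norm. For every row, the law of $Z_m$ therefore lies within $\Lambda(\Lambda/\sqrt q)^{m-1}$, in $\ell^1$, of one fixed subspace of dimension at most $mq$. Choose
\begin{equation}
 q=\lceil\Lambda^4\delta^{-2/(m-1)}\rceil\le\exp(Cn^\gamma).
\end{equation}
The distance is then at most $\delta$, and the last transition does not increase it. Adding the refinement error and discarding records that do not index columns of $G_a$ gives Eq.~(\ref{zone}).

It remains to treat $j<k+2$, where $r_j=O(\sqrt n)$. Refine down to level 0, and use the single rectangle for which all $j-1$ digits of $\Delta$ equal $b/2$. Its frame again avoids the holes, and it contains $O(\sqrt n)$ sites. The refined matrix factors through its record, which takes at most $\exp(C\sqrt n\log n)$ values. So Eq.~(\ref{zone}) holds in this case too. \done

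\noindent{\em Proof of Proposition~\ref{prop}.}
Take $s=4D$, and assume the proposition below level $j$.

We first bound the rejected mass. For a test square, Lemmas~\ref{planar}(a) and~\ref{arms}(a) give $P_{j-1}(N(Q)>K)\le C\delta^4$ if $C_1$ is large. By Markov's inequality, the rejected states of a vertex have mass at most $C\delta^2$.

A test square touching an edge lies within $r_j/2$ of one end. Under $P_{j-1}$, the state of that end and the configuration in $3Q$ are jointly independent of the state of the other end. Given any two accepted end states, the probability that $N(Q)>K$ is therefore at most $\delta^2$. So for every admissible $\xi$ the rejected states of an edge have mass at most $C\delta^2$. Every test square touches an edge, so the rejection also ensures (iii).

Next we bound the length of the list. A frame has at most $s^C$ states. Lemmas~\ref{planar}(b) and~\ref{arms}(b) then give
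\begin{equation}\label{T}
 T\le s^C(CK)^{CK}\le\exp(C'n^\gamma).
\end{equation}
Suppose that the list reaches $4D$ records. Let $\mu^{(l)}$ be the distribution that caused the $l$th record to be added. Form the $4D\times4D$ matrix whose $l$th row is $(\mu^{(l)}-\lambda')\Phi$, restricted to the listed records. It is triangular, and its diagonal entries exceed $\delta/(2T)$ in absolute value.

Its entries are at most 1 in absolute value, so its $D$ largest singular values are at most $4D$. By Lemma~\ref{rank}, it is entrywise within $Cn^2\delta^2$ of a matrix of rank at most $D$. Its other $3D$ singular values are thus at most $CDn^2\delta^2$. Comparing the two expressions for the determinant yields
\begin{equation}
 \frac{\delta}{2T}\le CD\,(n\delta)^{3/2}.
\end{equation}
Since $\delta=2^{-n}$ and $\gamma<1$, this contradicts Eq.~(\ref{T}) once $n_0$ is large. The list stays shorter than $4D$, which proves (i).

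When the loop stops, $\mu\Phi$ and $\lambda'\Phi$ are within total variation distance $\delta/4$. Rejection and rounding add at most $(C+s)\delta^2$. This proves (ii).

For the running time, every cell has at most $s^9$ admissible states. There are thus $s^{O(1)}$ windows at each of $O(n)$ scales. By Lemma~\ref{arms}(b), each window has $O(K)$ pieces, so the tables take time $s^{O(1)}$. The probabilities in (1) and the entries of $\Phi$ are sums over the states of $O(1)$ cells. All weights have $O(n)$ bits. Each reduction in (2) finds a basic feasible solution of a rational linear system of size $s^{O(1)}$, which takes polynomial time. Finally, there are $s^{O(1)}$ choices of $\xi$. \done

\noindent{\em Proof of Theorem~\ref{t1}.}
Equivalences preserve $H$. By Eq.~(\ref{couple}), its laws under $P_0$ and $P_J$ differ by at most $L^2\delta$. Truncating $p$ costs at most another $L^2\delta$, so the total error is at most $\varepsilon$. The $J\le n$ steps, the tables at scale $r_J$ and the final enumeration together take time $s^{O(1)}=\exp(O(n^\gamma))$. \done

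\noindent{\em Proof of Theorem~\ref{t2}.}
We use Kesten's power estimates for the square lattice and its matching lattice (Ref.~\cite{kesten}, Chap.~8). They give a constant $\beta>0$ with the following property. The mean size of an occupied cluster for $p\le p_c-\varepsilon$, and that of an empty cluster for $p\ge p_c+\varepsilon$, are at most $\chi=C\varepsilon^{-\beta}$. By Hammersley's argument~\cite{hammersley}, such a cluster reaches distance $\ell$ from a given site with probability at most $Ce^{-c\ell/\chi}$.

On the torus, $H\neq0$ requires an occupied winding path, and $H=0$ requires an empty one~\cite{MZ}. Take $L$ to be a power of two of order $\varepsilon^{-2\beta}$. For small $\varepsilon$, a union bound over sites gives
\begin{equation}
 R_L^{(e)}(p)\ \begin{cases}\le1/4,&p\le p_c-\varepsilon,\\ \ge3/4,&p\ge p_c+\varepsilon.\end{cases}
\end{equation}
Compute $R_L^{(e)}(p)$ within $1/8$ by Theorem~\ref{t1}. A value above $1/2$ shows that $p_c<p+\varepsilon$, and any other value shows that $p_c>p-\varepsilon$. Bisection with $O(\log(1/\varepsilon))$ such tests encloses $p_c$ in an interval of length $3\varepsilon$. Take $\varepsilon=2^{-d-2}$. Then $\log L=O(d)$, and the total time is $\exp(O(d^\gamma))$. \done

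\section{the conclusions}\label{con}
The law of the wrapping group can be computed from a short list of weighted block configurations at each scale. For every $\gamma>1/2$, this gives all four wrapping probabilities in time $\exp[O(\log^\gamma(L/\varepsilon))]$ and $d$ guaranteed digits of $p_c$ in time $\exp[O(d^\gamma)]$. The proof uses only classical crossing and power estimates. It does not assume conformal invariance, the values of critical exponents, or a form for the finite-size corrections.

The improvement is asymptotic. The constants in our construction are far too large for a practical computation, and we report no new digits of $p_c$.

The exponent $1/2$ comes from balancing two costs. Using $m$ separating rectangles costs about $e^{m}$ in the number of patterns, and leaves a rank of about $\delta^{-1/m}$ at each of them. We do not know whether $p_c$ can be computed in time polynomial in the number of digits.

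\end{document}
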